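# Indivisibility of tame kernels and a modular form for $K_3$ of imaginary quadratic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for every prime $p\ge5$, there are $\gg\sqrt X/\log X$ imaginary quadratic fields of absolute discriminant at most $X$ whose tame kernel has order prime to $p$. We also obtain versions with prescribed completions and for relative $K_2$-groups. To do so we show that canonical elements of the $K_3$-groups of these fields, reduced modulo a fixed prime, are the Fourier coefficients of a modular form of weight $5/2$.

## 1. Introduction

### 1.1. The general context

The tame kernel $K_2(\mathcal O_k)$ of a number field $k$ is a finite group, analogous to the class group. For imaginary quadratic $k$ it was studied numerically by Browkin and Gangl [BG]. Jordan, Klagsbrun, Poonen, Skinner and Zaytman [JKPSZ] have conjectured the distribution of its $p$-torsion for each odd prime $p$. Their conjecture implies that

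$$p\nmid |K_2(\mathcal O_k)|\quad\text{for infinitely many imaginary quadratic fields }k.\tag{1.1}$$

For $p=3$ this follows from their results, and for $p=5$ a reflection theorem of Browkin [Br] reduces it to a known statement about class numbers. We know of no proof in the literature for general $p$, and we give one here. We do not obtain the positive proportion that the conjecture predicts. Nor do we treat the opposite question of divisibility, which Kimura [Ki] has settled for real quadratic fields.

For real quadratic $k$ the order of the tame kernel is essentially $\zeta_k(-1)$, a Fourier coefficient of one of Cohen's Eisenstein series [Co]. For imaginary $k$ the zeta value involves a regulator. One can instead try to use reflection and Cohen's series of weight $p-3/2$, as Ono [On] does for real quadratic class numbers. This should yield (1.1) when the constant term of that series is a $p$-adic unit. That condition amounts to $p\nmid B_{p-3}$, and it fails for $p=16843$. Moreover, the series only detects the product of $|K_2(\mathcal O_k)|$ with a $p$-adic regulator, which is not known to be non-zero.

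We replace the regulator by the reduction of $K_3(k)$ at an auxiliary prime, and we can choose this prime so that a given generator survives. The closest earlier work we know is that of Lecouturier and Maire [LM] on ray class groups of real quadratic fields. From an Eisenstein congruence they construct a form of weight $3/2$ modulo $p$ that controls the class number times a discrete logarithm of the fundamental unit. Our form comes from totally geodesic hypersurfaces in a hyperbolic $4$-manifold.

### 1.2. The main results

In §2 we state a quantitative form of (1.1) and two refinements, and collect the $K$-theory that we need. In particular we recall an element $\beta_k$ of $K_3(k)$ modulo torsion, due to Burns, de Jeu, Gangl, Rahm and Yasaki [BdJGRY], that has index $|K_2(\mathcal O_k)|$.

In §3 we state that the reductions of the $\beta_k$ are the coefficients of a modular form (Theorem 3.1), and construct the relevant hypersurfaces. The proof, in §4, combines Siegel's volume formula with the theorem of Kudla and Millson [KM].

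In §5 we deduce the results of §2 by adapting an argument of Kohnen and Ono [KO].

### 1.3. Notations and conventions

Throughout, $p\ge5$ is a prime, and $A_{(p)}:=A\otimes\mathbb Z_{(p)}$ for an abelian group $A$. The letter $k$ denotes an imaginary quadratic subfield of $\mathbb C$, with discriminant $D_k$ and character $\chi_k$. We put $\sqrt{-m}:=i\sqrt m$ for $m>0$, and $e(z):=e^{2\pi iz}$. Bounds written with $\gg$ hold for large $X$, with constants that may depend on all other data.

## 2. Tame kernels and the reduction of $K_3$

### 2.1. Statement of the main results

**Theorem 2.1.** *There are $\gg\sqrt X/\log X$ fields $k$ with $|D_k|\le X$ and $p\nmid|K_2(\mathcal O_k)|$.*

Since $K_2(\mathbb Z[i])=0$ by Tate [Ta], this is the case $k_0=\mathbb Q(i)$ of the next result.

**Theorem 2.2.** *Let $k_0$ be an imaginary quadratic field, unramified at $5$ if $p=5$. Let $\Sigma$ be a finite set of primes, which may contain $p$. Then there are $\gg\sqrt X/\log X$ fields $k$ with $|D_k|\le X$ such that $k\otimes\mathbb Q_\ell\cong k_0\otimes\mathbb Q_\ell$ for all $\ell\in\Sigma$ and*

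$$\operatorname{ord}_p|K_2(\mathcal O_k)|\le\operatorname{ord}_p|K_2(\mathcal O_{k_0})|.$$

The analogue of a ray class group of prime modulus $\mathfrak q$ is the relative group in the exact sequence

$$K_3(\mathcal O_k)\to K_3(\mathcal O_k/\mathfrak q)\to K_2(\mathcal O_k,\mathfrak q)\to K_2(\mathcal O_k)\to0.\tag{2.3}$$

By Quillen, $K_3(\mathbb F_q)$ is cyclic of order $q^2-1$. For split primes, the interesting case is therefore $q\equiv\pm1\pmod p$.

**Theorem 2.4.** *For all primes $q\equiv\pm1\pmod p$ outside a set of density zero, there are $\gg\sqrt X/\log X$ fields $k$ with $|D_k|\le X$ in which $q$ splits and $p\nmid|K_2(\mathcal O_k,\mathfrak q)|$ for a prime $\mathfrak q$ above $q$.*

### 2.2. Volumes and elements of $K_3$

Write $\operatorname{reg}\colon K_3(\mathbb C)\to i\mathbb R$ for Beilinson's regulator, and

$$\mathcal V_k:=|D_k|^{3/2}\zeta_k(2)/8\pi^2$$

for the volume of $\mathrm{PGL}_2(\mathcal O_k)\backslash\mathbb H^3$.

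**Theorem 2.5** ([BdJGRY, Ex. 3.1 and Cor. 4.10]). *One has $K_3(k)\cong\mathbb Z\times\mathbb Z/24$. Its quotient by torsion contains an element $\beta_k$ with $\operatorname{reg}(\beta_k)=24i\,\mathcal V_k$, and $\beta_k$ generates a subgroup of index $|K_2(\mathcal O_k)|$.*

Thus $K_3(k)_{(p)}$ is free of rank one over $\mathbb Z_{(p)}$, and the regulator is injective on it. Complex conjugation acts on it by $-1$. By Soulé [So] one has $K_3(\mathcal O_k)=K_3(\mathcal O_{k,\mathfrak q})=K_3(k)$, so there is a reduction map $K_3(k)\to K_3(\mathcal O_k/\mathfrak q)$ at each prime $\mathfrak q$.

For a commutative local ring $R$, the Hurewicz map $K_3(R)\to H_3(\mathrm{SL}(R),\mathbb Z)$ is surjective, and its kernel is killed by $2$ [Su, Cor. 5.2]. Hence a closed oriented $3$-manifold $Y$ and a representation $\rho\colon\pi_1Y\to\mathrm{SL}_n(R)$ define a class

$$[Y,\rho]\in K_3(R)_{(p)},$$

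which is functorial in $R$.

If $Y$ is hyperbolic, with holonomy $h\colon\pi_1Y\to\mathrm{PSL}_2(\mathbb C)$, then

$$\operatorname{reg}[Y,\operatorname{Ad}h]=\pm4i\operatorname{vol}(Y),\tag{2.6}$$

with a universal sign. Indeed, the regulator is, up to sign, the imaginary part of the Cheeger–Simons class $\hat c_2$ with values in $\mathbb C/(2\pi i)^2\mathbb Z$ [DHZ]. For the standard representation of $\mathrm{SL}_2(\mathbb C)$ this is the hyperbolic volume class [Du], and the adjoint representation multiplies it by $4$.

### 2.3. Primes at which a generator survives

We say that a prime $q\nmid2p$ is *good for $k$* if it splits in $k$ and reduction $K_3(k)_{(p)}\to K_3(\mathbb F_q)_{(p)}$ is surjective at both primes above $q$. Put $F:=\mathbb Q(\mu_p)^+$.

**Lemma 2.7.** *There is a Galois extension $L_k/\mathbb Q$ containing $kF$, with $\operatorname{Gal}(L_k/F)$ dihedral of order $2p$, such that every unramified prime $q\nmid 2p$ whose Frobenius has order $p$ is good for $k$. For each $\nu\ge1$, infinitely many primes $q\equiv1\pmod{p^\nu}$ are good for $k$.*

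*Proof.* The étale Chern class $K_3(k)/p\to H^1(k,\mu_p^{\otimes2})$ is injective [Le, §4]. Let $x$ be the image of a generator $\xi$. The Galois action on $\mu_p^{\otimes2}$ is trivial over $F$, and $[kF:k]$ is prime to $p$. So $x$ restricts to a non-zero character over $kF$, which cuts out an extension $L_k/kF$ of degree $p$. Since complex conjugation sends $x$ to $-x$, the field $L_k$ is Galois over $\mathbb Q$ and dihedral over $F$.

If the Frobenius at $q$ has order $p$, then it lies in $\operatorname{Gal}(L_k/kF)$. Thus $q$ splits in $k$, and $x$ has non-zero image in $H^1(\mathbb F_q,\mu_p^{\otimes2})$ at each prime above $q$. By naturality of Chern classes, the reduction of $\xi$ is not divisible by $p$. It therefore generates the cyclic group $K_3(\mathbb F_q)_{(p)}$.

The last claim follows from Chebotarev's theorem, because the maximal abelian subfield of $L_k$ is $kF$. ∎

## 3. A geometric construction of modular forms

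### 3.1. The generating series

Fix distinct odd primes $q$ and $r$, different from $p$, with $r^2\not\equiv1\pmod p$. Fix also $t\in\overline{\mathbb F}_q$ with $t^2\in\mathbb F_q^\times$, and put $\mathbb F:=\mathbb F_q(t)$. We call an integer $m>0$ *admissible* if

$$-m\equiv0,1\pmod4,\qquad -m\equiv t^2\pmod q,\qquad\left(\tfrac{-m}{r}\right)=1.$$

For such $m$ put $k_m:=\mathbb Q(\sqrt{-m})$, write $-m=D_{k_m}f^2$, and set

$$T(m):=\sum_{d\mid f}\mu(d)\chi_{k_m}(d)\,d\,\sigma_3(f/d).$$

The rule $\sqrt{-m}\mapsto t$ determines a prime $\mathfrak q_m$ of $k_m$ with residue field $\mathbb F$. We write $\operatorname{red}_m\colon K_3(k_m)_{(p)}\to K_3(\mathbb F)_{(p)}$ for reduction at $\mathfrak q_m$.

**Theorem 3.1.** *Let $\lambda\colon K_3(\mathbb F)_{(p)}\to\mathbb Z/p^\nu$ be a homomorphism. There is a holomorphic modular form $\sum a(m)e(m\tau)$ of weight $5/2$ on some $\Gamma_1(N)$, with integer coefficients supported on the admissible $m$, such that*

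$$a(m)\equiv T(m)\,\lambda(\operatorname{red}_m\beta_{k_m})\pmod{p^\nu}$$

*for every admissible $m$.*

The proof is given in §4.

### 3.2. A hyperbolic $4$-manifold

Let $B$ be the quaternion algebra over $\mathbb Q$ ramified at $r$ and $\infty$. Let $B^0$ be its trace zero subspace, equipped with the reduced norm. Let $(V,Q)$ be the orthogonal sum of $B^0$ and a hyperbolic plane, and let $b$ be the bilinear form with $b(v,v)=Q(v)$. Then $V$ has signature $(4,1)$ and determinant $-1$.

Since $B$ splits away from $r$ and $\infty$, we can choose a lattice $L\subset V$ with

$$L_\ell\cong(\mathbb Z_\ell^5,\ 4x_1x_2+4x_3x_4-x_5^2)\quad\text{for all primes }\ell\ne r.$$

Put $G:=\operatorname{Spin}(V)$. We choose compact open subgroups $U_\ell\subset G(\mathbb Q_\ell)$ and $U_\ell$-stable compact open sets $S_\ell\subset V\otimes\mathbb Q_\ell$ as follows.

- For $\ell\nmid qr$, let $S_\ell:=L_\ell$ and let $U_\ell$ be its stabiliser.
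- Fix $u\in L/qL$ with $Q(u)=-t^2$. Let $S_q$ be the preimage of $u$ in $L_q$, and let $U_q$ be the stabiliser of $L_q$ and $u$.
- Fix $w\in V\otimes\mathbb Q_r$ with $Q(w)=-1$, and take $U_r$ torsion-free. Let $W\subset\mathbb Z_r^\times$ be the preimage of a set of representatives for $\mathbb F_r^\times/\{\pm1\}$, and put $S_r:=W\cdot U_rw$.

Set $U:=\prod U_\ell$, $\Gamma:=G(\mathbb Q)\cap U$ and $S:=V\cap\prod S_\ell$. Then $\Gamma$ is torsion-free, and $M:=\Gamma\backslash\mathbb H^4$ is an oriented hyperbolic manifold of finite volume. The form $Q$ does not vanish on $S$, and its positive values on $S$ are admissible. We write $S(m)$ and $S_\ell(m)$ for the subsets on which $Q=m$.

### 3.3. Hypersurfaces

Let $m$ be admissible and $v\in S(m)$. By Witt cancellation $v^\perp\cong\langle-m\rangle\perp B^0$, so the stabiliser of $v$ is

$$G_v=\operatorname{Spin}(v^\perp)\cong\operatorname{Res}_{k_m/\mathbb Q}\mathrm{SL}_1(B\otimes k_m).$$

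As $r$ splits in $k_m$, the algebra $B\otimes k_m$ is ramified exactly at the two primes above $r$. In particular it is a division algebra. The quotient $Y_v$ of the hyperplane orthogonal to $v$ by $\Gamma_v$ is therefore a closed hyperbolic $3$-manifold, immersed in $M$. We orient it by the normal vector $v$, and define the $3$-cycle

$$Z(m):=\sum_{v\in\Gamma\backslash S(m)}Y_v .$$

We use the following case of the theorem of Kudla and Millson [KM, Th. 2] (see also [FM]).

**Theorem 3.2.** *For each $\gamma\in H_1(M,\mathbb Z)$, the series of intersection numbers $\sum_{m>0}(\gamma\cdot Z(m))\,e(m\tau)$ is a holomorphic modular form of weight $5/2$ on some $\Gamma_1(N)$.*

There is no constant term because $Q$ does not vanish on $S$.

## 4. The proof of Theorem 3.1

### 4.1. The volume of $Z(m)$

**Proposition 4.1.** *There is a constant $C\in\mathbb Z_{(p)}^\times$ such that $\operatorname{vol}Z(m)=C\,T(m)\,\mathcal V_{k_m}$ for all admissible $m$.*

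*Proof.* We first obtain the formula with a real constant $C>0$. Siegel's theorem with congruence conditions ([Si]; see also [BR, §4]) states that

$$\operatorname{vol}Z(m)=C_0\,m^{3/2}\prod_\ell\alpha_\ell(m),\qquad\alpha_\ell(m):=\lim_{j\to\infty}\ell^j\operatorname{vol}\{v\in S_\ell: Q(v)\equiv m\bmod\ell^j\},$$

with $C_0>0$ independent of $m$. The factors $\alpha_q$ and $\alpha_r$ are positive and independent of the admissible integer $m$. At $q$ this follows from Hensel's lemma, and at $r$ from scaling by units.

Let $\ell\nmid qr$. The map $x_1x_2+x_3x_4$ pushes Haar measure on $\mathbb Z_\ell^4$ forward to the measure whose density at $y$ is $(1-\ell^{-2})\sum_{\ell^j\mid y}\ell^{-j}$. Integrating over $x_5$ gives

$$\alpha_\ell(m)=|2|_\ell^{-1}(1-\ell^{-2})\sum_{j\ge0}n_m(\ell^j)\ell^{-2j},$$

where $n_m(a)$ is the number of $x$ modulo $2a$ with $x^2\equiv-m\pmod{4a}$. By [Za, Prop. 3],

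$$\sum_{a\ge1}n_m(a)a^{-2}=\zeta(4)^{-1}\zeta_{k_m}(2)\,f^{-3}\,T(m).$$

The Euler factors of this series at $q$ and $r$ do not depend on $m$. Since $m^{3/2}=|D_{k_m}|^{3/2}f^3$, the formula follows. In particular $S(m)$ is non-empty.

To determine $C$ up to $\mathbb Z_{(p)}^\times$, use Dirichlet's theorem to choose an admissible prime $m$ with $m\equiv7\pmod8$ and $m\equiv2\pmod p$. Then $T(m)=1$. We claim that $\Gamma$ is transitive on $S(m)$.

Each $U_\ell$ is transitive on $S_\ell(m)$. For $\ell=r$ this holds by construction. For $\ell\ne r$, the lattice $(L_\ell,Q/4)$ is dual to an even lattice that contains two orthogonal hyperbolic planes and has discriminant group $\mathbb Z_\ell/2\mathbb Z_\ell$. The vectors of $S_\ell(m)$ are primitive and have the same class in that group. By Eichler's criterion [Ei, §10] they are related by products of Eichler transvections, and these lift to $G(\mathbb Q_\ell)$. For $\ell=q$, an element carrying one such vector to another necessarily fixes $u$.

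Now let $v,v'\in S(m)$, and write $v'=\kappa v$ with $\kappa\in U$. The spinor norm on $\mathrm{SO}(v^\perp)(\mathbb Q)$ is surjective, because $v^\perp$ is indefinite of dimension $4$. So Witt's theorem gives $g\in G(\mathbb Q)$ with $v'=gv$. By strong approximation for $G_v$ we have $\kappa^{-1}g=\kappa'h$, with $\kappa'\in U$ and $h\in G_v(\mathbb Q)$. Then $gh^{-1}$ lies in $\Gamma$ and sends $v$ to $v'$. This proves the claim, and so $C=\operatorname{vol}(Y_v)/\mathcal V_{k_m}$.

The norm one group of a maximal order of $B\otimes k_m$ has covolume $2(r-1)^2\mathcal V_{k_m}$ [MR, Th. 11.1.3], and $p\nmid 2(r-1)$. By strong approximation, it remains to show that its local components and the groups $U_\ell\cap G_v(\mathbb Q_\ell)$ have Haar measures whose ratios are $p$-adic units, almost all equal to $1$.

For $\ell\nmid2rm$ the lattice $L_\ell\cap v^\perp$ is unimodular. Both groups are then hyperspecial, and the ratio is $1$. For $\ell\in\{2,r,m\}$ the primes of $k_m$ above $\ell$ have residue field $\mathbb F_\ell$. Every compact subgroup of $G_v(\mathbb Q_\ell)$ is thus an extension, by a pro-$\ell$ group, of a subgroup of a product of copies of $\mathrm{SL}_2(\mathbb F_\ell)$ or $\mathbb F_{\ell^2}^\times$. Since $p\nmid\ell(\ell^2-1)$ for these three primes, the ratio is a $p$-adic unit. ∎

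### 4.2. The class of $Z(m)$ in $K_3$

Since $\det V=-1$, we can fix $\omega\in\bigwedge^5V$ with $b(\omega,\omega)=-1$. For $v\in V$ define an endomorphism $J_v$ of $\bigwedge^2V$ by

$$v\wedge\eta\wedge\eta'=b(J_v\eta,\eta')\,\omega .$$

This construction is $G$-equivariant and linear in $v$.

Suppose $v\in S(m)$. Then $J_v$ kills $v\wedge V$. On $\bigwedge^2v^\perp$ it is $\pm\sqrt m$ times the Hodge star operator of a space of signature $(3,1)$. Hence $J_v^3=-mJ_v$, and each of the eigenvalues $\pm\sqrt{-m}$ has multiplicity $3$.

As $L_q$ is unimodular, $\omega$ generates $\bigwedge^5L_q$. So $J_v$ is integral at $q$, and its reduction is an operator $J_u$ that depends only on $u$. Let $R$ be the local ring of $k_m$ at $\mathfrak q_m$, and put

$$E_v:=\ker\big(J_v-\sqrt{-m}\ \big|\ \textstyle\bigwedge^2L\otimes R\big),\qquad\bar E:=\ker\big(J_u-t\ \big|\ \bigwedge^2L\otimes\mathbb F\big).$$

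The eigenvalues $0,\pm\sqrt{-m}$ are distinct modulo $\mathfrak q_m$. Therefore $E_v$ is a direct summand of rank $3$, and its reduction is $\bar E$.

The groups $\Gamma_v$ and $\Gamma$ act on $E_v$ and $\bar E$ through the semisimple algebraic groups $\mathrm{SO}(v^\perp)$ and $\mathrm{SO}(u^\perp)$ respectively. We thus obtain representations

$$\rho_v\colon\Gamma_v\to\mathrm{SL}_3(R),\qquad\bar\rho\colon\Gamma\to\mathrm{SL}_3(\mathbb F).$$

The reduction of every $\rho_v$ is the restriction of the single representation $\bar\rho$. Let $\bar\rho_*\colon H_3(M,\mathbb Z)\to K_3(\mathbb F)_{(p)}$ be the induced map.

**Proposition 4.2.** *There is a constant $C'\in\mathbb Z_{(p)}^\times$ such that, for all admissible $m$,*

$$\bar\rho_*Z(m)=C'\,T(m)\operatorname{red}_m\beta_{k_m}.$$

*Proof.* The representation $\bigwedge^2v^\perp\otimes\mathbb C$ of $G_v(\mathbb R)\cong\mathrm{SL}_2(\mathbb C)$ is the sum of the adjoint representation and its complex conjugate. So $E_v\otimes\mathbb C$ is either the adjoint of the holonomy of $Y_v$ or its conjugate. The same alternative occurs for all $v$ and $m$, because $G(\mathbb R)$ preserves $\omega$ and the orientation of $\mathbb H^4$, and is transitive on rays of positive vectors.

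By (2.6) we therefore have $\operatorname{reg}[Y_v,\rho_v]=\pm4i\operatorname{vol}(Y_v)$ with a fixed sign. Comparing regulators by means of Proposition 4.1 and Theorem 2.5 gives

$$\sum_{v\in\Gamma\backslash S(m)}[Y_v,\rho_v]=\pm\frac C6\,T(m)\,\beta_{k_m}\quad\text{in }K_3(R)_{(p)}=K_3(k_m)_{(p)}.$$

Now reduce modulo $\mathfrak q_m$. ∎

### 4.3. Completion of the proof

Put $\phi:=\lambda\circ C'^{-1}\bar\rho_*\colon H_3(M,\mathbb Z)\to\mathbb Z/p^\nu$. Let $\bar M$ be the compact manifold obtained by truncating the cusps of $M$.

Each component of $\partial\bar M$ is an orientable flat $3$-manifold. It is covered, with degree dividing $12$, by a torus whose fundamental group acts unipotently on $V$. The image of that group under $\bar\rho$ is a finite $q$-group, and $q\ne p$. Hence $\phi$ vanishes on the class of each boundary component.

By the universal coefficient theorem, $\phi$ comes from a class in $H^3(\bar M,\mathbb Z/p^\nu)$, and we have just shown that this class restricts to zero on $\partial\bar M$. It therefore lifts to

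$$H^3(\bar M,\partial\bar M;\mathbb Z/p^\nu)\cong H_1(M,\mathbb Z/p^\nu)=H_1(M,\mathbb Z)\otimes\mathbb Z/p^\nu .$$

So there is a class $\gamma\in H_1(M,\mathbb Z)$ with $\phi(z)\equiv\gamma\cdot z\pmod{p^\nu}$ for all $z\in H_3(M,\mathbb Z)$. By Theorem 3.2 and Proposition 4.2, the integers $a(m):=\gamma\cdot Z(m)$ have the required properties. ∎

## 5. Counting fields

### 5.1. Non-vanishing coefficients

**Proposition 5.1.** *Let $k_0$ and $\Sigma$ be as in Theorem 2.2, and put $\nu:=1+\operatorname{ord}_p|K_2(\mathcal O_{k_0})|$. Let $q$ be good for $k_0$, with $p^\nu\mid q^2-1$. Then there are $\gg\sqrt X/\log X$ fields $k$ with $|D_k|\le X$ such that*

1. *$k\otimes\mathbb Q_\ell\cong k_0\otimes\mathbb Q_\ell$ for all $\ell\in\Sigma\cup\{p,q\}$, and*
2. *at a prime above $q$, the image of $\beta_k$ in $K_3(\mathbb F_q)_{(p)}$ is not divisible by $p^\nu$.*

*Proof.* Choose a prime $r\nmid2pq$ that splits in $k_0$ and has $r^2\not\equiv1\pmod p$. If $k_0\not\subset\mathbb Q(\mu_p)$ we can take $r\equiv2\pmod p$. Otherwise $p\ge7$, and we take $r\equiv4\pmod p$.

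Let $t\in\mathbb F_q$ be a square root of $D_{k_0}$, so that $m_0:=|D_{k_0}|$ is admissible. Apply Theorem 3.1 with $\lambda$ surjective. Since $q$ is good for $k_0$, Theorem 2.5 shows that $a(m_0)\not\equiv0\pmod{p^\nu}$.

Let $\mathcal A$ be the set of admissible $m$ for which $m/m_0$ is the square of a unit of $\mathbb Z_\ell$ for every $\ell\in\Sigma\cup\{p,q\}$. Let $p^s$ be the largest power of $p$ that divides $a(m)$ for all $m\in\mathcal A$. Then $s<\nu$. As $\mathcal A$ is defined by congruences, the series

$$\Phi=\sum_m c(m)e(m\tau):=p^{-s}\sum_{m\in\mathcal A}a(m)e(m\tau)$$

is a modular form of weight $5/2$ with integer coefficients, on some $\Gamma_1(N)$ with $4\mid N$. If $p\nmid c(m)$, then $k_m$ satisfies (1) and (2). Fix $m_1$ with $p\nmid c(m_1)$.

Let $A$ be an integer larger than $m_1$, $N$, $[\mathrm{SL}_2(\mathbb Z):\Gamma_1(N)]$ and every prime in $\Sigma\cup\{p,q,r\}$. Let $\mathcal P$ be the set of primes $\ell>A$ such that

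- $\ell\equiv2\pmod p$, and
- $\ell\equiv1$ modulo $8$ and modulo every odd prime $\ell'\le A$ other than $p$.

Let $\ell\in\mathcal P$. Then $m\ell^2\in\mathcal A$ if and only if $m\in\mathcal A$, and in that case $\operatorname{red}_{m\ell^2}=\operatorname{red}_m$ because $\ell\equiv1\pmod q$. For $m\in\mathcal A$ with $m\le A$, quadratic reciprocity gives

$$\left(\tfrac{-m}{\ell}\right)=\varepsilon:=\left(\tfrac2p\right)^{\operatorname{ord}_p m_0},$$

and so

$$T(m\ell^{2j})=T(m)\big(\sigma_3(\ell^j)-\varepsilon\ell\,\sigma_3(\ell^{j-1})\big)\qquad(j\ge1).$$

Put $\theta:=1+\ell^3-\varepsilon\ell$. Since $s<\nu$, Theorem 3.1 gives the following congruences modulo $p$:

$$c(m\ell^2)\equiv\theta\,c(m)\quad\text{for all }m\le A,\tag{5.2}$$

$$c(m_1\ell^4)-\theta\,c(m_1\ell^2)\equiv\varepsilon\ell\,(1+\ell^3-\varepsilon\ell-\varepsilon\ell^2)\,c(m_1)\equiv2\varepsilon(9-6\varepsilon)\,c(m_1).\tag{5.3}$$

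Here $9-6\varepsilon$ is $3$ or $15$, and it is $3$ when $p=5$ because then $5\nmid m_0$. So (5.3) is non-zero.

Following [KO], consider

$$\Phi_\ell:=\sum_n\big(c(\ell n)-\theta\,c(n/\ell)\big)e(n\tau),$$

where $c(n/\ell):=0$ if $\ell\nmid n$. By [Sh, Props. 1.3 and 1.5], this is a form of weight $5/2$ on $\Gamma_1(N)\cap\Gamma_0(\ell)$ with a quadratic character. By (5.3) it is non-zero modulo $p$.

Sturm's theorem [St], applied to the form $\Phi_\ell^4$ of weight $10$, shows that the $n$-th coefficient of $\Phi_\ell$ is prime to $p$ for some $n\le\frac5{24}A(\ell+1)\le A\ell$. By (5.2) this $n$ is not divisible by $\ell$. Hence $p\nmid c(\ell n)$. The field $k_{\ell n}$ therefore satisfies (1) and (2), is ramified at $\ell$, and has absolute discriminant at most $A\ell^2$.

Finally, put $H:=\sqrt{X/A}$. The set $\mathcal P$ contains $\gg\sqrt X/\log X$ primes between $H/2$ and $H$. For large $X$, a discriminant of absolute value at most $X$ is divisible by at most two of them. This gives the required number of distinct fields. ∎

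### 5.2. The proofs of Theorems 2.1 and 2.2

Lemma 2.7 provides a prime $q$ as in Proposition 5.1. For each field $k$ counted there, $\beta_k$ is not divisible by $p^\nu$ in $K_3(k)_{(p)}$. By Theorem 2.5 this means that $\operatorname{ord}_p|K_2(\mathcal O_k)|<\nu$. This proves Theorem 2.2, and with it Theorem 2.1. ∎

### 5.3. The proof of Theorem 2.4

Suppose that $q\equiv\pm1\pmod p$ is good for some field $k_0$ with $p\nmid D_{k_0}|K_2(\mathcal O_{k_0})|$. Apply Proposition 5.1, in which now $\nu=1$. For each resulting field $k$ we have $p\nmid|K_2(\mathcal O_k)|$, and the image of $\beta_k$ generates $K_3(\mathbb F_q)_{(p)}$. By (2.3), the conclusion of Theorem 2.4 holds for $q$. It remains to show that such a field $k_0$ exists for almost all $q$.

Let $n\ge1$. By Theorem 2.2 we can choose fields $k^{(1)},\dots,k^{(n)}$ whose discriminants and tame kernel orders are prime to $p$, each ramified at a prime at which the preceding ones are unramified. Write $L_i:=L_{k^{(i)}}$.

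The $L_i$ are linearly disjoint over $F$. Indeed, by induction the maximal abelian subextension of $L_1\cdots L_{i-1}/F$ is $k^{(1)}\cdots k^{(i-1)}F$, which does not contain $k^{(i)}$. On the other hand, every non-trivial Galois subextension of $L_i/F$ contains $k^{(i)}$.

A proportion $(p-1)/2p$ of the elements of $\operatorname{Gal}(L_i/F)$ have order $p$. The primes $q\equiv\pm1\pmod p$ are those that split completely in $F$. By Lemma 2.7 and Chebotarev's theorem, the ones that are good for none of the $k^{(i)}$ have relative upper density at most $((p+1)/2p)^n$. Letting $n$ tend to infinity completes the proof. ∎

## References

[BR] M. Borovoi and Z. Rudnick, *Hardy–Littlewood varieties and semisimple groups*, Invent. Math. 119 (1995).

[Br] J. Browkin, *On the p-rank of the tame kernel of algebraic number fields*, J. reine angew. Math. 432 (1992).

[BG] J. Browkin and H. Gangl, *Tame and wild kernels of quadratic imaginary number fields*, Math. Comp. 68 (1999).

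[BdJGRY] D. Burns, R. de Jeu, H. Gangl, A. D. Rahm and D. Yasaki, *Hyperbolic tessellations and generators of K₃ for imaginary quadratic fields*, Forum Math. Sigma 9 (2021).

[Co] H. Cohen, *Sums involving the values at negative integers of L-functions of quadratic characters*, Math. Ann. 217 (1975).

[Du] J. L. Dupont, *The dilogarithm as a characteristic class for flat bundles*, J. Pure Appl. Algebra 44 (1987).

[DHZ] J. Dupont, R. Hain and S. Zucker, *Regulators and characteristic classes of flat bundles*, CRM Proc. Lecture Notes 24 (2000).

[Ei] M. Eichler, *Quadratische Formen und orthogonale Gruppen*, Springer, 1952.

[FM] J. Funke and J. Millson, *Cycles in hyperbolic manifolds of non-compact type and Fourier coefficients of Siegel modular forms*, Manuscripta Math. 107 (2002).

[JKPSZ] B. W. Jordan, Z. Klagsbrun, B. Poonen, C. Skinner and Y. Zaytman, *Statistics of K-groups modulo p for the ring of integers of a varying quadratic number field*, Tunisian J. Math. 2 (2020).

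[Ki] I. Kimura, *Real quadratic fields whose tame kernel has order divisible by a given prime*, arXiv:2612.43747.

[KO] W. Kohnen and K. Ono, *Indivisibility of class numbers of imaginary quadratic fields and orders of Tate–Shafarevich groups of elliptic curves with complex multiplication*, Invent. Math. 135 (1999).

[KM] S. Kudla and J. Millson, *Intersection numbers of cycles on locally symmetric spaces and Fourier coefficients of holomorphic modular forms in several complex variables*, Publ. Math. IHÉS 71 (1990).

[LM] E. Lecouturier and C. Maire, *Indivisibility of ray class groups of real quadratic fields*, arXiv:2606.16404.

[Le] M. Levine, *The indecomposable K₃ of fields*, Ann. Sci. École Norm. Sup. 22 (1989).

[MR] C. Maclachlan and A. W. Reid, *The arithmetic of hyperbolic 3-manifolds*, Springer, 2003.

[On] K. Ono, *Indivisibility of class numbers of real quadratic fields*, Compositio Math. 119 (1999).

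[Sh] G. Shimura, *On modular forms of half integral weight*, Ann. of Math. 97 (1973).

[Si] C. L. Siegel, *Indefinite quadratische Formen und Funktionentheorie I*, Math. Ann. 124 (1951).

[So] C. Soulé, *K-théorie des anneaux d'entiers de corps de nombres et cohomologie étale*, Invent. Math. 55 (1979).

[St] J. Sturm, *On the congruence of modular forms*, Lecture Notes in Math. 1240 (1987).

[Su] A. A. Suslin, *K₃ of a field, and the Bloch group*, Trudy Mat. Inst. Steklov 183 (1990).

[Ta] J. Tate, appendix to H. Bass and J. Tate, *The Milnor ring of a global field*, Lecture Notes in Math. 342 (1973).

[Za] D. Zagier, *Modular forms whose Fourier coefficients involve zeta-functions of quadratic fields*, Lecture Notes in Math. 627 (1977).
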